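\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{question}[theorem]{Question}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\eps{\varepsilon}
\newcommand\Ga{\Gamma}
\newcommand\ka{\kappa}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\E{\mathbf E}
\newcommand\Prob{\mathbf P}
\newcommand\Q{\mathbf Q}
\newcommand\one{\mathbf 1}
\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
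\newcommand\msf{\mathsf}
\renewcommand\phi{\varphi}
\renewcommand\hat{\widehat}

\begin{document}

\title[Recovering the Noise from Edge Fluctuations]{Recovering the Noise from Edge Fluctuations: Sharp Thresholds for the Stochastic Airy Inverse Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be the spectrum of the stochastic Airy operator $-\frac{\mathrm d^2}{\mathrm dx^2}+x+\frac2{\sqrt\be}W'$, that is, the edge scaling limit of the beta-ensembles. One realization of $\La$ is known to determine $\be$. We prove that it also determines the Brownian path $W$, up to an error whose exact order we find for every $\be>0$. Although $W(y)$ has variance $y$, the smallest mean-square error with which it can be recovered from $\La$ is bounded in $y$. This error vanishes as $y\to\infty$ if and only if $\be\geq2$, and its rate of decay changes form at $\be=6$. Almost-sure recovery of the path with an error that vanishes at infinity is possible if and only if $\be\geq10+4\sqrt6$.

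The proof identifies localized eigenfunctions as the only obstruction to recovery. It also yields the sharp order of the inverse participation ratio at high energy, and shows that the eigenfunctions converge uniformly to zero if and only if $\be\geq10+4\sqrt6$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

Fix $\be>0$, and let $W$ be a standard Brownian motion. The stochastic Airy operator (SAO) is
\begin{equation}\label{SAO}
\mc H=\mc H_W=-\tfrac{\mathrm d^2}{\mathrm dx^2}+x+\si W'(x),\qquad\si=2/\sqrt\be,
\end{equation}
acting on $L^2[0,\infty)$ with a Dirichlet condition at the origin. We write $\La=\{\La_0<\La_1<\cdots\}$ for its spectrum and $f_0,f_1,\ldots$ for its normalized eigenfunctions, with $f_n'(0)>0$. The operator was proposed by Edelman and Sutton \cite{ES} and constructed by Ram\'irez, Rider and Vir\'ag \cite{RRV}. Up to a sign, $\La$ is the Airy$_\be$ point process, the universal soft-edge limit of beta-ensembles \cite{BEY,KRV,RRV}.

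Gaudreau Lamarre \cite{GL} asked what one realization of such a spectrum reveals about the parameters of the operator. He showed that it reveals $r_0+1/\be$ for scalar and multivariate SAOs with $r_0$ Robin boundary conditions. In particular, $\La$ determines $\be$. The only unknown left in \eqref{SAO} is then the noise, so the rest of the inverse spectral problem reads as follows.

\begin{question}\label{Q}
How accurately can the path $W$ be recovered from one realization of $\La$?
\end{question}

In classical inverse theory, one spectrum is only half of the data needed to find a potential. Nevertheless, we show that $\La$ determines $W$ to within a bounded mean-square error, and that several phase transitions govern what more can be said. Put
\begin{equation}\label{exponents}
\al=\frac{\be-2}4,\qquad\nu=\frac{\al^2}\be=\frac{(\be-2)^2}{16\be},\qquad\be_*=10+4\sqrt6\approx19.8.
\end{equation}
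Thus $\be_*$ is the value of $\be>2$ at which $\nu=1$. For $y\geq2$, define
\begin{equation}\label{rho}
\rho(y)=\begin{cases}
1&\text{if }\be<2,\\
(\log y)^{-1/2}&\text{if }\be=2,\\
y^{-\nu}(\log y)^{-3/2}&\text{if }2<\be<6,\\
y^{-1/6}(\log y)^{-1/2}&\text{if }\be=6,\\
y^{-1/2+2/\be}&\text{if }\be>6.
\end{cases}
\end{equation}
Let $\hat W$ be the continuous version of $y\mapsto\E[W(y)\mid\La]$. Among all functions of $\La$, it has the smallest mean-square error.

\begin{theorem}\label{Main1}
For every $\be>0$, there are constants $c,C>0$ such that
\[c\,\rho(y)\leq\E\Big[\big(W(y)-\hat W(y)\big)^2\Big]\leq C\rho(y)\qquad\text{for all }y\geq5.\]
In particular, the error is always bounded, and it tends to zero if and only if $\be\geq2$.
\end{theorem}

The three classical symmetry classes thus behave in three different ways. The error is of order $1$ at the GOE edge, $(\log y)^{-1/2}$ at the GUE edge, and $y^{-1/16}(\log y)^{-3/2}$ at the GSE edge. Recovering $W(y)$ for all large $y$ simultaneously has a different threshold.

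\begin{theorem}\label{Main2}
The following hold as $y\to\infty$.
\begin{enumerate}[(1)]
\item For all $\be,\eps>0$, one has $W(y)-\hat W(y)=o(y^\eps)$ almost surely.
\item If $\be\geq\be_*$, then $W(y)-\hat W(y)\to0$ almost surely.
\item If $\be<\be_*$, then every $\La$-measurable continuous process $\mc W$ satisfies
\[\Prob\big[W(y)-\mc W(y)\to0\big]=0.\]
\end{enumerate}
\end{theorem}

\subsection{Applications}

We draw two consequences from these theorems and their proofs.
\begin{enumerate}[(i)]
\item Corollary \ref{CorIso} is a one-spectrum uniqueness theorem at infinity. It says how close two Brownian motions must be if their SAOs have the same eigenvalues.
\item Theorem \ref{Eigen} gives the order of the inverse participation ratio of the high-energy eigenfunctions, and the exact threshold for all of them to be delocalized.
\end{enumerate}
Earlier work on both topics is discussed in Section \ref{SecApp}.

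\subsection{Proof Technique}

The data missing from $\La$ are the weights $\mu_n=f_n'(0)^2$. Painchaud and Paquette \cite{PP} proved that these are i.i.d.\ and independent of $\La$. By the classical double commutation method \cite{GT,PT}, the derivative of $W(y)$ with respect to $\log\mu_n$ is $-\sqrt\be f_n(y)^2$. Our first observation is that the second derivatives are controlled by the first ones. The Poincar\'e inequality in the weights can therefore be reversed, and
\begin{equation}\label{IPR}
\E\Big[\big(W(y)-\hat W(y)\big)^2\Big]\asymp\E\sum_{n\geq0}f_n(y)^4.
\end{equation}

The main contribution to the right-hand side comes from eigenfunctions whose turning point $x=\La_n$ is near $y$. At distance of order $\e^t$ to the left of its turning point, an eigenfunction carries a relative mass of about $\e^{\msf S_t}$, where
\begin{equation}\label{BM}
\msf S_t=\big(\tfrac12-\tfrac1\be\big)t+\sqrt{2/\be}\,\msf B_t
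\end{equation}
and $\msf B$ is a standard Brownian motion. We show that \eqref{IPR} has the same order as $\E\big[(\int_0^{\log y}\e^{\msf S_t}\dd t)^{-1}\big]$, which produces the five cases in \eqref{rho}. The same five regimes are familiar from branching processes in random environments (e.g., \cite{GKV}). For $\be\geq2$, these expectations are dominated by rare events, so a diffusion limit does not suffice. We use instead a comparison that loses only a constant factor (Lemma \ref{Comparison}).

For $\be>2$, the probability that $\msf S$ stays bounded above until time $\log y$ is of order $y^{-\nu}(\log y)^{-3/2}$. This is summable in $y$ exactly when $\be\geq\be_*$. Below $\be_*$, a second moment argument produces infinitely many localized eigenfunctions. A mass transport argument then shows that they defeat every estimator.

\subsection{Questions of Optimality}

The lower bounds in both theorems apply to all estimators, so neither the rates nor the thresholds can be improved. The observer need not know $\be$ in advance, by \cite{GL}. There is also no deterministic version of these results. Letting $s\to-\infty$ in Lemma \ref{Deformation} below shows that isospectral paths can differ at $y$ by nearly $\sqrt\be f_0(y)^2/\int_y^\infty f_0^2$. This is unbounded in $y$, since $f_0$ decays faster than any exponential. Our results concern the scalar Dirichlet operator only; see Open Problem \ref{OP1}.

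\subsection{Organization}

Section \ref{SecApp} contains the applications and some open problems. Section \ref{SecRed} reduces all of our results to two propositions about eigenfunctions, which are proved in Sections \ref{SecMom} and \ref{SecLoc}.

\section{Applications and Open Problems}\label{SecApp}

\subsection{Isospectral Brownian Motions}

\subsubsection{Background}

By the theory of Borg, Marchenko, Gelfand and Levitan, a half-line potential is determined by its spectral measure $\sum_n\mu_n\delta_{\La_n}$; see \cite{EGNT} for distributional potentials. For the SAO, the law of this measure is inherited from the tridiagonal models of Dumitriu and Edelman \cite{DE}; see \cite{GH,PP}. To our knowledge, it has not been asked how much of $W$ is lost when the weights are discarded.

The closest analogue that we know of is on the circle. Chhaibi and Najnudel \cite{CN} showed that for $\be\geq2$, the measure defined by the Verblunsky coefficients of the circular beta-ensemble is a normalized Gaussian multiplicative chaos. In that range, the coefficients can thus be read off a log-correlated field. We do not use multiplicative chaos here.

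\subsubsection{New Result}

\begin{corollary}\label{CorIso}
Let $W$ and $\tilde W$ be standard Brownian motions, coupled in any way such that $\mc H_W$ and $\mc H_{\tilde W}$ almost surely have the same spectrum $\La$. Then
\[\E\big[(W(y)-\tilde W(y))^2\big]\leq C\rho(y),\qquad y\geq5,\]
and if $\be\geq\be_*$, then $W(y)-\tilde W(y)\to0$ almost surely. If $W$ and $\tilde W$ are conditionally independent given $\La$, then the bound is sharp, and the convergence almost surely fails when $\be<\be_*$.
\end{corollary}

Thus one attains the optimal rate by attaching fresh Gamma weights to the observed eigenvalues and solving the classical inverse problem.

\subsubsection{Open Problem}

\begin{openproblem}\label{OP1}
Answer Question \ref{Q} for the Robin and multivariate SAOs of Bloemendal and Vir\'ag \cite{BV1,BV2}, which describe critically spiked models.
\end{openproblem}

In the Robin case, changing a weight also changes the boundary condition, so \eqref{IPR} would need a different proof.

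\subsection{Localization at High Energy}

\subsubsection{Background}

The value $\be=2$ is a known threshold for the spectral type of related operators. Following Delyon, Simon and Souillard \cite{DSS}, Minami \cite{Minami} proved that the Stark operator with white noise has a transition from pure point to singular continuous spectrum. In the normalization \eqref{SAO}, it occurs at $\be=2$; see also \cite{FL}. The same transition occurs for the infinite tridiagonal model \cite{BFS}. That eigenfunctions of critically weak random potentials resemble exponentials of Brownian motions is known from \cite{KLS,RV}. For the SAO, typical asymptotics of solutions in the oscillatory region were obtained in \cite{PP}, and localization of the lowest eigenfunctions as $\be\to0$ was proved in \cite{DL}. These results describe typical behavior, whereas we need sharp estimates for exceptional eigenfunctions.

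\subsubsection{New Result}

\begin{theorem}\label{Eigen}
For every $\be>0$,
\[\E\sum_{n:\,\La_n\in[j,j+1)}\int_0^\infty f_n^4\asymp\rho(j)\qquad\text{for integers }j\geq5.\]
If $\be\geq\be_*$, then $\|f_n\|_\infty\to0$ almost surely. If $\be<\be_*$, then $\limsup_n\|f_n\|_\infty>0$ almost surely.
\end{theorem}

For comparison, eigenfunctions spread evenly over $[0,j]$ would give $j^{-1/2}$ in place of $\rho(j)$.

\subsubsection{Open Problem}

\begin{openproblem}
Show that the ratios of the quantities in Theorems \ref{Main1} and \ref{Eigen} to $\rho$ converge, and compute the limits. For $\be<\be_*$, find the almost-sure growth rate of $\sup_{x\leq y}|W(x)-\hat W(x)|$.
\end{openproblem}

\section{Reduction to Eigenfunction Estimates}\label{SecRed}

The constants $c,C>0$ may depend on $\be$ and on fixed exponents. We write $X\asymp Y$ for $cY\leq X\leq CY$. Let $B_I$ be the oscillation of $W$ on an interval $I$. For integers $l\geq0$, put
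\[B_l=B_{[l,l+1]},\qquad\bar B_l=1+B_{l-1}+B_l+B_{l+1},\]
with $B_{-1}=0$. Let $\rho_*=\rho$ if $\be\leq2$, and $\rho_*(y)=y^{-\nu}(\log y)^{-3/2}$ if $\be>2$. We extend both functions to be constant on $[0,2]$. They are nonincreasing, $\rho_*\leq C\rho$, and there is $\nu'<1/2$ such that
\begin{equation}\label{Potter}
\rho(y/u)\leq Cu^{\nu'}\rho(y),\qquad\rho_*(y/u)\leq Cu^{\nu+1}\rho_*(y),\qquad u\geq1.
\end{equation}

Our results rest on the following two propositions. Given $l$, we write
\[u_n=1+|\La_n-l|,\qquad a_n=\sup_{[l,l+1]}\big(f_n^2+(f_n')^2/u_n\big).\]

\begin{proposition}\label{Moments}
Let $q\geq0$. Let either $p=1$ and $\rho_p=\rho$, or $p>\max\{1,\al\}$ and $\rho_p=\rho_*$. For all integers $j\geq5$ and $l\geq0$,
\begin{equation}\label{MomUp}
\E\Big[\bar B_l^q\sum_{\La_n\in[j,j+1)}a_n^{1+p}\Big]\leq
\begin{cases}
C(j-l)^{-1/2-p}\rho_p\big(\tfrac j{j-l}\big)&\text{if }l\leq j-2,\\
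C\e^{-c(l-j)}\rho_p(j)&\text{if }l\geq j-1.
\end{cases}
\end{equation}
Moreover,
\begin{align}
\label{MomLow}
\E\Big[\bar B_l^q\sum_{\La_n<5}u_n^qa_n^{1+p}\Big]&\leq C\e^{-cl},\\
\label{MomDown}
\E\sum_{\La_n\in[j,j+1)}f_n(y)^4&\geq c\rho(j)\qquad\text{for }y\in[j,j+1].
\end{align}
\end{proposition}

We call $n$ \emph{$K$-localized} if $\La_n\geq3$, $\mu_n\leq K$, and $\int_{\La_n-3}^{\La_n+1}f_n^2\geq1/K$. Let $\mc L_K$ be the event that infinitely many $n$ are $K$-localized.

\begin{proposition}\label{Localized}
If $\be<\be_*$, then $\Prob[\mc L_K]\to1$ as $K\to\infty$.
\end{proposition}

\subsection{Preliminaries}

We realize $W$ on the Borel set $\Omega$ of continuous paths with $W(0)=0$ and $B_l=O(l^{1/4})$, and we write $(\mc F_x)$ for its filtration. On a unit interval $I$, integration by parts and the bound $\sup_If^2\leq\int_I(f^2+2|ff'|)$ give
\begin{equation}\label{Form}
\Big|\si\int_If^2\dd W\Big|\leq\frac12\int_I(f')^2+C(1+B_I^2)\int_If^2.
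\end{equation}
We say that $f$ has finite energy if $\int((f')^2+(1+x)f^2)<\infty$. By \eqref{Form}, for every $W\in\Omega$ the form
\[\mf h(f)=\int\big((f')^2+xf^2\big)\dd x+\si\int f^2\dd W\]
is closed and bounded below on the finite-energy functions with $f(0)=0$. It defines $\mc H_W$, which has simple discrete spectrum \cite{BV1,RRV}.

Let $\mc H^{[d]}$ be the corresponding Dirichlet operator on $[d,\infty)$. After translation, $\mc H^{[d]}-d$ has the law of $\mc H$. Also by \eqref{Form},
\[\mc H\geq\tfrac12\big(-\tfrac{\mathrm d^2}{\mathrm dx^2}+x\big)-\sup_l\big(C+CB_l^2-l/2\big).\]
Hence the negative part $\La_0^-$ and the number of eigenvalues below any fixed level have finite moments of all orders. We will also use the tail estimate \cite[Theorem 1.3]{RRV}:
\begin{equation}\label{Tail}
\Prob[\La_0<-d]=\exp\big(-\tfrac23\be d^{3/2}(1+o(1))\big)\qquad\text{as }d\to\infty.
\end{equation}

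A \emph{solution at energy $\la$} is a $C^1$ function such that $\mathrm df'=(x-\la)f\dd x+\si f\dd W$. We write $|f|_x^2=f(x)^2+f'(x)^2$.

\begin{lemma}\label{Local}
Let $f$ be a solution at energy $\la$ on a unit interval $I$. Suppose that $|x-\la|\leq\ka^2$ on $I$, where $\ka\geq1$, and put $A=\ka+\si B_I$. For $x,x'\in I$,
\[|f|_x\leq CA\e^{\ka+2\si B_I}|f|_{x'},\qquad|f|_x^2\leq CA^3\int_If^2,\qquad\int_I(f')^2\leq CA^2\int_If^2.\]
\end{lemma}

\begin{proof}
Let $b=\si(W-W(\min I))$ and $v=f'-bf$. Then $f'=v+bf$ and $v'=(x-\la-b^2)f-bv$. Thus $X=(Af,v)$ satisfies $|X'|\leq(A+\si B_I)|X|$, and Gronwall's inequality gives the first bound.

For small $c$, we have $|X-X(x)|\leq|X(x)|/10$ on $I_x=I\cap[x-c/A,x+c/A]$. If $A|f(x)|\geq|X(x)|/4$, then $|f|\geq|X(x)|/(10A)$ on $I_x$. Otherwise, $|f'|\geq|v|-A|f|\geq|X(x)|/2$ on $I_x$. In both cases $|X(x)|^2\leq CA^3\int_{I_x}f^2$. This gives the second bound, and integrating it in $x$ gives the third.
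\end{proof}

\begin{lemma}\label{Weyl}
Let $W\in\Omega$.
\begin{enumerate}[(a)]
\item For $y\in[l,l+1]$ and $U\geq1$, one has $\sum_{|\La_n-l|\leq U}f_n(y)^2\leq C\bar B_l\sqrt U$.
\item If $\mc H^{[d]}\geq\la+1$, then every finite-energy solution at energy $\la$ on $[d,\infty)$ satisfies $\int_{d+i}^\infty f^2\leq2^{-i}\int_d^\infty f^2$ for all integers $i\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the identity $\mf h(\chi f)=\mf h(f,\chi^2f)+\int(\chi')^2f^2$ for bounded Lipschitz $\chi$.

(a) Let $\Sigma$ be the sum, and let $f=\sum f_n(y)f_n$ over the same indices. Then $f(y)=\|f\|^2=\Sigma$. Take a $1$-Lipschitz cutoff $\chi$ that equals $1$ on $[l,l+1]$ and vanishes outside $[l-1,l+2]$. The identity gives $\mf h(\chi f)-l\|\chi f\|^2\leq(U+1)\Sigma$. By \eqref{Form}, $\|(\chi f)'\|^2\leq C(U+\bar B_l^2)\Sigma$. Now use $\Sigma^2=f(y)^2\leq2\|\chi f\|\|(\chi f)'\|$.

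(b) For $x\geq d$, let $\chi$ rise linearly from $0$ to $1$ on $[x,x+1]$. Then
\[\int_{x+1}^\infty f^2\leq\|\chi f\|^2\leq\mf h(\chi f)-\la\|\chi f\|^2=\int_x^{x+1}f^2.\qedhere\]
\end{proof}

\subsection{The Conditional Law of the Noise}

We use two known results about the weights $\mu_n=f_n'(0)^2$.

\begin{theorem}[{\cite[Appendix D]{PP}; see also \cite{GH}}]\label{Weights}
The variables $\mu_0,\mu_1,\ldots$ are independent of $\La$ and i.i.d., with the Gamma distribution of shape $\be/2$ and mean $1$.
\end{theorem}

(The weights in \cite{PP} are normalized as $2\mu_n$.)

\begin{theorem}[{\cite[Theorem 3.4]{EGNT}}]\label{Unique}
Two paths in $\Omega$ with the same spectral measure $\sum_n\mu_n\delta_{\La_n}$ are equal.
\end{theorem}

This is the case $p=r=1$ of the cited theorem, in which the Liouville transformation is trivial. Its bounded-type hypothesis holds because the origin is a regular endpoint.

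Put $t_n=\log\mu_n$. By Theorem \ref{Unique} and the Lusin--Souslin theorem, $W=\Psi(\La,t)$ for a Borel map $\Psi$. By Theorem \ref{Weights}, given $\La$, the $t_n$ are independent with density proportional to $\e^{-V}$, where
\[V(t)=\tfrac\be2(\e^t-t).\]
The dependence of $\Psi$ on one coordinate is given by the double commutation formula \cite{GT,PT}, which we verify for our rough potentials. Let $\Ga_{mn}(x)=\int_0^xf_mf_n$. Bessel's inequality gives
\begin{equation}\label{Bessel}
\sum_m\Ga_{mn}(x)^2\leq1.
\end{equation}

\begin{lemma}\label{Deformation}
Let $W\in\Omega$, $s\in\mathbb R$, $z=\e^s-1$, and $D=1+z\Ga_{nn}$. The path
\[\tilde W=W-\sqrt\be\,zf_n^2/D\]
belongs to $\Omega$. It has the same data $(\La,t)$ as $W$, except that $t_n$ becomes $t_n+s$. For $m\neq n$,
\[\tilde f_n=\frac{\e^{s/2}f_n}D,\quad\tilde\Ga_{nn}=\frac{\e^s\Ga_{nn}}D,\quad\tilde f_m=f_m-\frac{zf_n\Ga_{mn}}D,\quad\tilde\Ga_{mm}=\Ga_{mm}-\frac{z\Ga_{mn}^2}D.\]
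\end{lemma}

\begin{proof}
Since $D$ lies between $1$ and $\e^s$, the difference $\tilde W-W$ is bounded and $C^1$. The potential changes by $-2(\log D)''$. Differentiating twice shows that $f_n/D$ solves the new equation at energy $\La_n$. With the Wronskian identity $(\La_n-\La_m)\Ga_{mn}=f_nf_m'-f_n'f_m$, the same computation shows that $\tilde f_m$ solves it at energy $\La_m$. These computations only multiply $W'$ by $C^1$ functions, so they are valid for distributions.

The new functions vanish at $0$ and have finite energy. The formulas for $\tilde\Ga$ are checked by differentiation, and they show that the new functions are normalized. Their derivatives at $0$ give the claimed weights. Finally, the same operation with $-s$ takes $\tilde W$ back to $W$, because it has denominator $1/D$. Hence $\mc H_{\tilde W}$ has no other eigenvalues.
\end{proof}

Writing $\partial_n=\partial/\partial t_n$, we obtain
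\begin{equation}\label{Derivatives}
\partial_nW(y)=-\sqrt\be f_n(y)^2,\qquad\partial_m(f_n^2)=\delta_{mn}f_n^2-2f_mf_n\Ga_{mn}.
\end{equation}
We can now prove \eqref{IPR}. Let $\Delta=W-\hat W$.

\begin{proposition}\label{TwoSided}
For $q\in\{1,2,4,8,\ldots\}$ and $y,y'\geq0$,
\begin{align}
\label{Poincare}
\E|\Delta(y)-\Delta(y')|^{2q}&\leq C_q\,\E\Big(\sum_n\big(f_n(y)^2-f_n(y')^2\big)^2\Big)^q,\\
\label{Reverse}
\E\,\Delta(y)^2&\geq\frac{2\be}{14+\be}\,\E\sum_nf_n(y)^4.
\end{align}
\end{proposition}

\begin{proof}
All expectations in this proof are conditional on $\La$. The law of $t_n$ is log-concave, so it satisfies a Poincar\'e inequality \cite{Bobkov}. This extends to the product measure with the same constant. Let $F=\Delta(y)-\Delta(y')$, which is centered and has all moments. The case $q=1$ follows from \eqref{Derivatives}. Applying the inequality to $F^q$ gives
\[\E F^{2q}\leq(\E F^q)^2+Cq^2\,\E\big[F^{2q-2}|\nabla F|^2\big],\]
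and \eqref{Poincare} follows by induction and Young's inequality.

For \eqref{Reverse}, let $v_n=f_n(y)^2$, and restrict all sums to indices at most $n_0$. Put
\[\mc D=\sum_n\big(V'(t_n)v_n-\partial_nv_n\big).\]
By Lemmas \ref{Weyl}(a) and \ref{Deformation}, the $v_n$ and their first two derivatives have all moments. We may therefore integrate by parts, which gives
\[\E[\Delta(y)\mc D]=-\sqrt\be\,\E\sum_nv_n^2,\qquad\E\mc D^2=\E\sum_nV''(t_n)v_n^2+\E\sum_{m,n}\partial_mv_n\,\partial_nv_m.\]
We have $V''=V'+\be/2$ and $|\partial_nv_n|\leq v_n$. One more integration by parts thus yields $\E[V''(t_n)v_n^2]\leq(2+\be/2)\E v_n^2$. By \eqref{Derivatives} and \eqref{Bessel},
\[\sum_{m,n}(\partial_mv_n)^2\leq\sum_nv_n^2+2\sum_{m\neq n}(v_m^2+v_n^2)\Ga_{mn}(y)^2\leq5\sum_nv_n^2.\]
Hence $\E\mc D^2\leq(7+\be/2)\E\sum v_n^2$. Apply the Cauchy--Schwarz inequality and let $n_0\to\infty$.
\end{proof}

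\subsection{Proof of Theorem \ref{Main1}}

The lower bound follows from \eqref{Reverse} and \eqref{MomDown}. For the upper bound, take $q=1$ and $y'=0$ in \eqref{Poincare}, and let $l=\lfloor y\rfloor$. By Proposition \ref{Moments} with $p=1$,
\[\E\sum_nf_n(y)^4\leq C\e^{-cl}+C\sum_{5\leq j\leq l+1}\e^{-c(l-j)}\rho(j)+C\sum_{u\geq2}u^{-3/2}\rho\Big(\frac{l+u}u\Big).\]
By \eqref{Potter}, this is at most $C\rho(l)$, because $\nu'<1/2$.\qed

\subsection{Proof of Theorem \ref{Main2}(1) and (2)}

Let $y,y'\in[l,l+1]$ and $d_n=f_n(y)^2-f_n(y')^2$. Since $|(f_n^2)'|\leq u_n^{1/2}a_n$ on this interval,
\[|d_n|\leq a_n\min\{1,u_n^{1/2}|y-y'|\}\leq a_nu_n^{1/8}|y-y'|^{1/4}.\]
Summing Lemma \ref{Weyl}(a) over dyadic $U$ gives $\sum_nu_n^{-5/8}|d_n|\leq C\bar B_l$. Therefore
\[\sum_nd_n^2\leq C\bar B_l|y-y'|^{1/4}\sup_nu_n^{3/4}a_n.\]
In the same way, $\sum_nf_n(l)^4\leq C\bar B_l\sup_nu_n^{3/4}a_n$. Let $q$ be a large power of two. Proposition \ref{Moments} with $p=q-1$ and \eqref{Potter} give
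\[\E\Big[\bar B_l^q\sum_nu_n^{3q/4}a_n^q\Big]\leq C\rho_*(l)\Big(1+\sum_{u\geq2}u^{\nu+3/2-q/4}\Big)\leq C\rho_*(l).\]
By \eqref{Poincare}, we have $\E|\Delta(l)|^{2q}\leq C\rho_*(l)$ and $\E|\Delta(y)-\Delta(y')|^{2q}\leq C\rho_*(l)|y-y'|^{q/4}$. Kolmogorov's continuity estimate then yields
\[\E\sup_{[l,l+1]}|\Delta|^{2q}\leq C\rho_*(l).\]
The function $\rho_*$ is always bounded, and it is summable when $\be\geq\be_*$. Both claims follow from the Borel--Cantelli lemma, taking $q>1/\eps$ for the first.\qed

\subsection{Proof of Theorem \ref{Main2}(3)}

Let $G$ be the event that $W(y)-\mc W(y)\to0$. By Proposition \ref{Localized}, it is enough to show that $\Prob[G\cap\mc L_K]=0$ for each $K\geq1$. Constants in this proof may depend on $K$. We will change the weight of one localized eigenfunction, chosen by a rule that is stable under this change.

Partition $(-\infty,\log K]$ into half-open cells of unit length. Since $V'$ is bounded there, the law of $t_n$ conditioned on a cell has a uniformly bounded density. Let $\iota$ exchange the two halves of equal probability in each cell, by shifting quantiles by $\pm1/2$, and let it fix all $t>\log K$. Then $\iota$ is a measure-preserving involution, and
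\[c\leq|\iota(t)-t|\leq1\qquad\text{for }t\leq\log K.\]
Applying $\iota$ to $t_n$ defines an involution $\iota_n$ of $\Omega$. It preserves $\Prob$ and $\La$. It also preserves $G$, since $f_n$ vanishes at infinity.

Suppose that $\La_n\geq3$ and $\mu_n\leq K$. Let $w_n$ be the value that $\int_{\La_n-3}^{\La_n+1}f_n^2$ takes after $t_n$ is moved to the right endpoint of its cell, and put $g_n=(w_n-\frac1{3K})^+$. For all other $n$, put $g_n=0$. Moving $t_n$ by at most $1$ changes $f_n^2$ by a factor in $[\e^{-1},\e]$. Lemma \ref{Deformation} therefore gives the following.
\begin{enumerate}[(a)]
\item If $n$ is $K$-localized, then $g_n\geq c$.
\item There is a constant $\eps>0$ such that if $g_n>0$, then $\iota_n$ changes $W$ by at least $3\eps$ somewhere in $[\La_n-3,\La_n+1]$.
\item We have $g_n\circ\iota_n=g_n$, and $|g_m\circ\iota_n-g_m|\leq C\|\Ga_{mn}\|_\infty^2$ for $m\neq n$.
\end{enumerate}
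For (c), note that for fixed $t_m$, the variable $w_m$ is a uniformly Lipschitz function of $\Ga_{mm}(\La_m-3)$ and $\Ga_{mm}(\La_m+1)$.

We claim that $\sum_m\|\Ga_{mn}\|_\infty^6\leq C$. Given $\delta\in(0,1]$, split $[0,\infty)$ into $\lceil4/\delta^2\rceil$ intervals, each carrying at most $\delta^2/4$ of the mass of $f_n^2$. Every $\Ga_{mn}$ varies by at most $\delta/2$ on each of them. By \eqref{Bessel} at their left endpoints, at most $C\delta^{-4}$ indices $m$ have $\|\Ga_{mn}\|_\infty>\delta$. The claim follows.

Let $\mc R=\{n:Y+3\leq\La_n\leq Y'\}$, and for $n\in\mc R$ define
\[\pi_n=\frac{g_n^3}{1+\sum_{m\in\mc R}g_m^3}.\]
Set $\pi_n=0$ for $n\notin\mc R$. By (c) and the claim, $\pi_n\circ\iota_n\leq C\pi_n$, uniformly in $Y$ and $Y'$. Let
\[G_Y=G\cap\Big\{\sup_{y\geq Y}|W(y)-\mc W(y)|\leq\eps\Big\}.\]
By (b), $\iota_n$ maps $G_Y\cap\{\pi_n>0\}$ into $G\setminus G_Y$. Hence
\[\E\Big[\one_{G_Y}\sum_n\pi_n\Big]\leq\sum_n\E\big[\one_{G\setminus G_Y}\,\pi_n\circ\iota_n\big]\leq C\,\Prob[G\setminus G_Y].\]
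By (a), $\sum_n\pi_n\to1$ on $\mc L_K$ as $Y'\to\infty$. Thus $\Prob[G_Y\cap\mc L_K]\leq C\,\Prob[G\setminus G_Y]$. Since $G_Y\uparrow G$ as $Y\to\infty$, we get $\Prob[G\cap\mc L_K]=0$.\qed

\subsection{Proofs of Corollary \ref{CorIso} and Theorem \ref{Eigen}}

In Corollary \ref{CorIso}, both paths have the same conditional mean $\hat W$. The first claims thus follow from Theorems \ref{Main1} and \ref{Main2}(2) by the triangle inequality. In the conditionally independent case, the mean-square difference equals $2\E\Delta(y)^2$. Moreover, $\tilde W=\Psi(\La,\tilde t)$ with $\tilde t$ independent of $W$, so we may condition on $\tilde t$ and apply Theorem \ref{Main2}(3).

For Theorem \ref{Eigen}, sum \eqref{MomUp} over $l$ using \eqref{Potter}. With $p=1$, this gives the upper bound, and \eqref{MomDown} gives the lower bound. With $p$ large, it gives
\[\E\sum_{\La_n\in[j,j+1)}\|f_n\|_\infty^{2+2p}\leq C\rho_*(j),\]
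which is summable in $j$ if $\be\geq\be_*$. The case $\be<\be_*$ follows from Proposition \ref{Localized}.\qed

\section{Eigenfunction Moments}\label{SecMom}

We now prove Proposition \ref{Moments}. Fix $j\geq5$, and put
\[J=[j-1,j],\qquad m_n=\int_Jf_n^2.\]
Let $\phi=\phi_\la$ be the solution at energy $\la$ with $\phi(0)=0$ and $\phi'(0)=1$. Let $\psi=\psi_\la$ be the finite-energy (Weyl) solution on $[j,\infty)$ with $|\psi|_j=1$, which is unique up to sign. Then $f_n$ is a multiple of $\phi_{\La_n}$ to the left of $J$, and of $\psi_{\La_n}$ to the right of $J$. For a fixed energy, these two pieces are independent.

\subsection{Step 1. Reduction to a Fixed Energy}

The next lemma is a two-sided form of the spectral averaging behind Wegner's estimate \cite{Wegner}.

\begin{lemma}\label{Average}
Fix the increments of $W\in\Omega$ outside $J$, and let $\E_J$ average over the Brownian increments in $J$. There are constants $C_0,c,C_q>0$, independent of $j$ and of the fixed increments, such that for all measurable $\Phi\geq0$ supported in $[j,j+1)$,
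\[\E_J\Big[\e^{qB_J}\sum_nm_n\Phi(\La_n)\Big]\leq C_q\int\Phi,\qquad\E_J\Big[\one_{\{B_J\leq C_0\}}\sum_nm_n\Phi(\La_n)\Big]\geq c\int\Phi.\]
\end{lemma}

\begin{proof}
Decompose the path on $J$ into the standard Gaussian $g=W(j)-W(j-1)$ and an independent bridge with oscillation $B^\circ$. Then $B_J\leq B^\circ+|g|$. For a fixed bridge, the operator is $\mc H_g=\mc H_0+\si g\one_J$, so $\mathrm d\La_n/\mathrm dg=\si m_n>0$. Changing variables for each $n$ gives, for any $F\geq0$,
\begin{equation}\label{Coarea}
\si\int F(g)\sum_nm_n\Phi(\La_n)\dd g=\int\Phi(\la)\sum_{g\in\mc G_\la}F(g)\dd\la,
\end{equation}
where $\mc G_\la$ is the set of $g$ for which $\la$ is an eigenvalue of $\mc H_g$.

Now $g\in\mc G_\la$ if and only if $\la-j-\si g$ is an eigenvalue of $\mc H_0-j$ on $J$, with the separated boundary conditions imposed by $\phi_\la$ and $\psi_\la$. Call these eigenvalues $\tilde e_1<\tilde e_2<\cdots$, and call the Dirichlet ones $e_1<e_2<\cdots$. The min-max principle and \eqref{Form} give $e_{i-2}\leq\tilde e_i\leq e_i$ for $i\geq3$, and
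\[\tfrac12\pi^2i^2-C(1+B^\circ)^2\leq e_i\leq\tfrac32\pi^2i^2+C(1+B^\circ)^2.\]
Hence $\mc G_\la$ has at most $C(1+B^\circ+r)$ points in $[-r,r]$. It also has a point with $|g|\leq C(1+B^\circ)^2$, namely the one given by $\tilde e_3$. For the upper bound, take $F(g)=\e^{q|g|-g^2/2}$ in \eqref{Coarea} and average over the bridge. For the lower bound, restrict to $B^\circ\leq1$ and take $F(g)=\e^{-g^2/2}\one_{\{|g|\leq C_0-1\}}$, with $C_0$ large.
\end{proof}

\subsection{Step 2. The Oscillatory Region}

Fix $\la\in[j,j+1)$. For a nonzero solution $f$ with deterministic initial data, define Pr\"ufer coordinates on $[0,j-1]$ by
\[k(x)=\sqrt{\la-x},\qquad R\e^{\ii\theta}=k^{-1/2}f'+\ii k^{1/2}f.\]
Such coordinates are standard; see \cite{KLS,Minami,PP}. It\^o's formula gives
\begin{equation}\label{Prufer}
\begin{aligned}
\mathrm d\log R^2&=\mathrm dM+k^{-2}\big(\tfrac12-\si^2\sin^2\theta\big)\cos2\theta\dd x,\qquad\mathrm dM=\si k^{-1}\sin2\theta\dd W,\\
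\mathrm d\theta&=k\dd x-\si k^{-1}\sin^2\theta\dd W+k^{-2}\big(\tfrac{\si^2}2\sin^2\theta-\tfrac14\big)\sin2\theta\dd x.
\end{aligned}
\end{equation}
On an interval $[x',x'']\subset[0,j-1]$, we write $\mc O(\delta)$ for a process whose supremum norm $X$ satisfies $\E[\e^{cX^2/\delta^2}\mid\mc F_{x'}]\leq2$.

\begin{lemma}\label{Oscillation}
Start $M$ from zero at $x'$, and let $\tau(x)=\int_{x'}^xk^{-2}$. On $[x',x'']$,
\[\log\frac{R^2}{R(x')^2}=M+\frac\tau\be+\mc O\Big(\frac1{k(x'')}\Big),\qquad\langle M\rangle=\frac{2\tau}\be+\mc O\Big(\frac1{k(x'')}\Big).\]
If $\tilde M$ is the corresponding process at an energy $\tilde\la>\la$, then $\langle M,\tilde M\rangle=\mc O(1/(\tilde\la-\la))$. These statements remain true if $W$ has an adapted drift bounded by $C/k$.
\end{lemma}

\begin{proof}
Suppose that $\mathrm d\omega=\varpi(x)\dd x+b_1\dd x+b_2\dd W$, with $|b_1|\leq Ck^{-2}$ and $|b_2|\leq Ck^{-1}$. Let $H$ be deterministic, with $|H|\leq C\delta k^{-1}$ and $|H'|\leq C\delta k^{-3}$. Then
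\[\ii\int H\varpi\e^{\ii\omega}\dd x=\big[H\e^{\ii\omega}\big]-\int\big(H'+H(\ii b_1-\tfrac12b_2^2)\big)\e^{\ii\omega}\dd x-\ii\int Hb_2\e^{\ii\omega}\dd W.\]
The first two terms on the right are bounded by $C\delta/k(x'')$, and the last has bracket at most $C\delta^2/k(x'')^2$. So the left side is $\mc O(\delta/k(x''))$. A drift of $W$ can be absorbed into $b_1$.

Take $\omega=m\theta$, $H=1/(mk^3)$ and $\delta=1$, for $m=2,4$. This lets us replace the trigonometric polynomials in $\mathrm d\log R^2$ and $\mathrm d\langle M\rangle$ by their means, which are $1/\be$ and $2/\be$. For the last claim, take $\omega=2(\tilde\theta\pm\theta)$, $\delta=1/(\tilde\la-\la)$, and
\[H=\frac1{2k\tilde k(\tilde k\pm k)}=\frac1{2(\tilde\la-\la)}\Big(\frac1k\mp\frac1{\tilde k}\Big).\qedhere\]
\end{proof}

Now take $f=\phi$. Write $\log\frac\la{\la-j+1}=Nh$ with an integer $N\geq1$ and $h\in[1,2)$, and set
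\[x_i=\la-(\la-j+1)\e^{ih},\qquad0\leq i\leq N.\]
Thus $x_0=j-1$, $x_N=0$, and $k(x_i)^2\asymp\e^{ih}$. We call $[x_i,x_{i-1}]$ \emph{block $i$}. Each block has length greater than $1$, and $\tau$ increases by $h$ across it. Note that the filtration reveals block $N$ first and block $1$ last. With $P=kR^2=k^2\phi^2+(\phi')^2$, define
\[\xi_i=\log\frac{P(x_i)}{P(x_{i-1})},\qquad S_i=\xi_1+\cdots+\xi_i,\qquad\e^{\eta_i}=\frac1{P(x_i)}\int_{x_i}^{x_{i-1}}\phi^2.\]
Then
\begin{equation}\label{Z}
Z=Z(\la):=\sum_{i=1}^N\e^{S_i+\eta_i}=\frac1{P(x_0)}\int_0^{j-1}\phi^2,\qquad P(x_0)\asymp|\phi|_{j-1}^2.
\end{equation}
These quantities are defined pathwise, and they are jointly measurable in $(\la,W)$ once we choose $N$ maximal.

We call $\zeta$ \emph{tame for block $i$} if it is $\mc F_{x_{i-1}}$-measurable and $\E[\e^{q|\zeta|}\mid\mc F_{x_i}]\leq C_q$ for all $q$, uniformly in $i$, $j$ and $\la$. A \emph{tame sum} is a sum of a bounded number of tame variables, possibly for different blocks. For example, $B_l$ is a tame sum if $l\leq j-2$. Let $\msf S$ be as in \eqref{BM} and independent of $W$, and put
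\[\gamma_i=\msf S_{ih}-\msf S_{(i-1)h},\qquad\msf Z_N=\sum_{i=1}^N\e^{\msf S_{ih}}.\]

\begin{lemma}\label{Tame}
The variables $\xi_i$, $\eta_i$ and the oscillation of $\log P$ on block $i$ are tame for block $i$. The conditional law of $\xi_i$ given $\mc F_{x_i}$ is within $C\e^{-i/4}$ of the law of $\gamma_i$ in the $L^2$-Wasserstein distance.
\end{lemma}

\begin{proof}
On a block, $\langle M\rangle\leq2\si^2$. By Lemma \ref{Oscillation}, the oscillation of $\log P$ is therefore tame, and so is $\xi_i$. For $\eta_i$, we have the upper bound $\int\phi^2\leq h\sup P$ on the block. For a lower bound, choose $n_i\asymp k(x_i)^2$ disjoint unit intervals $I$ in the block. The last inequality of Lemma \ref{Local} gives $\int_IP\leq Ck(x_i)^2(1+B_I)^2\int_I\phi^2$. Hence
\[\int_{x_i}^{x_{i-1}}\phi^2\geq c\,\inf P\cdot\frac1{n_i}\sum_I(1+B_I)^{-2}.\]
By Jensen's inequality, the average on the right has bounded negative moments. So $\eta_i$ is tame.

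Finally, by the Dambis--Dubins--Schwarz theorem, the increment of $M$ over the block is $\msf B'(\langle M\rangle)$, for a Brownian motion $\msf B'$ independent of $\mc F_{x_i}$. Conditionally on $\mc F_{x_i}$,
\[\E\big|\msf B'(\langle M\rangle)-\msf B'(2h/\be)\big|^2=\E\big|\langle M\rangle-2h/\be\big|\leq C\e^{-i/2}.\]
Since $\xi_i=h/2-h/\be-M+\mc O(\e^{-i/2})$, the last claim follows.
\end{proof}

\subsection{Step 3. Comparison with Brownian Motion}

\begin{lemma}\label{Comparison}
Let $\zeta$ be a tame sum and $p\geq0$. Let $F:\mathbb R^N\to(0,\infty)$ be such that $\log F$ is Lipschitz in each coordinate, with a fixed constant. Then, uniformly in $N$ and $\la$,
\[\E\big[\e^\zeta F(\xi)Z^{-p}\big]\asymp\E\big[F(\gamma)\msf Z_N^{-p}\big].\]
\end{lemma}

\begin{proof}
First let $p=0$. Write $\zeta=\sum_i\zeta_i$, where $\zeta_i$ is tame for block $i$ and all but a bounded number of terms vanish. In the order $i=1,2,\ldots,N$, we replace $(\xi_i,\zeta_i)$ by $(\gamma_i,0)$.

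At step $i$, condition on $\mc F_{x_i}$ and $\gamma_1,\ldots,\gamma_{i-1}$. This fixes all the other variables. Up to a common factor, the conditional expectations before and after the replacement are
\[\E\big[\e^{\zeta_i}F_i(\xi_i)\mid\mc F_{x_i}\big]\qquad\text{and}\qquad\E F_i(\gamma_i),\]
where $F_i$ is a fixed function with $F_i(0)=1$ and $\log F_i$ Lipschitz. Both lie in $[1/C,C]$. If $\zeta_i=0$, they differ by at most $C\e^{-i/4}$, by Lemma \ref{Tame} and the Cauchy--Schwarz inequality. So step $i$ changes the logarithm of the full expectation by at most $C\e^{-i/4}$ if $\zeta_i=0$, and by at most $C$ otherwise. These bounds have a bounded sum.

Now let $p>0$. Put $Z_0=\sum_i\e^{S_i}$ and $w=\e^\zeta F(\xi)Z_0^{-p}$. Since $\log Z_0$ is $1$-Lipschitz in each coordinate, the first case gives $\E w\asymp\E[F(\gamma)\msf Z_N^{-p}]$. For each fixed real $r$, it also gives, term by term,
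\[\sum_i\E\Big[w\,\frac{\e^{S_i}}{Z_0}\,\e^{r\eta_i}\Big]\asymp\sum_i\E\Big[w\,\frac{\e^{S_i}}{Z_0}\Big]=\E w.\]
By convexity, $(Z/Z_0)^{-p}\leq\sum_i\e^{S_i-p\eta_i}/Z_0$. So $r=-p$ yields $\E[w(Z/Z_0)^{-p}]\leq C\E w$. Taking $r=1$ yields $\E[wZ/Z_0]\leq C\E w$. Jensen's inequality for the measure with density $w/\E w$ then gives $\E[w(Z/Z_0)^{-p}]\geq c\,\E w$.
\end{proof}

\begin{lemma}\label{Functional}
One has $\E[\msf Z_N^{-1}]\asymp\rho(\e^{Nh})$. If $p>\max\{0,\al\}$, then $\E[\msf Z_N^{-p}]\leq C\rho_*(\e^{Nh})$.
\end{lemma}

\begin{proof}
Let $t=Nh$ and $\msf A_s=\int_0^s\e^{\msf S_r}\dd r$. The last paragraph of the previous proof applies to the independent blocks of $\msf S$ itself. We may take for $\e^{\eta_i}$ either the integral or the maximum of $\e^{\msf S-\msf S_{ih}}$ over $[(i-1)h,ih]$. This shows that
\[\E[\msf Z_N^{-1}]\asymp\E[\msf A_t^{-1}],\qquad\E[\msf Z_N^{-p}]\leq C\,\E\big[\e^{-p\max_{[0,t]}\msf S}\big].\]
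We compute the first expectation by cyclic exchangeability, as in \cite{CHY}. Cyclically shifting the increments of $\msf S$ on $[0,t]$ by $s$ preserves their law, and turns $\msf A_t$ into $\e^{-\msf S_s}(\msf A_t+(\e^{\msf S_t}-1)\msf A_s)$. Averaging over $s$,
\[\E[\msf A_t^{-1}]=\frac1t\,\E\int_0^t\frac{\mathrm d\msf A_s}{\msf A_t+(\e^{\msf S_t}-1)\msf A_s}=\frac1t\,\E\frac{\msf S_t}{\e^{\msf S_t}-1}.\]
For the second, the reflection principle gives
\[\Prob\big[\max\nolimits_{[0,t]}\msf S\leq s^++d\mid\msf S_t=s\big]=1-\e^{-\be d(d+|s|)/t}\leq\be d(d+|s|)/t.\]
It follows that $\E[\msf Z_N^{-1}]\asymp\mf g_1(t)$ and $\E[\msf Z_N^{-p}]\leq C\mf g_p(t)$, where
\[\mf g_p(t)=\frac1t\,\E\big[(1+|\msf S_t|)\e^{-p\msf S_t^+}\big]=c\,t^{-3/2}\e^{-\nu t}\int_{\mathbb R}(1+|s|)\,\e^{\al s-ps^+-\be s^2/(4t)}\dd s.\]
For $t\geq1$, the last integral is of order
\[\begin{cases}
t^{3/2}\e^{\al^2t/\be}&\text{if }\al<0,\\
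t&\text{if }\al\in\{0,p\},\\
1&\text{if }0<\al<p,\\
t^{3/2}\e^{(\al-p)^2t/\be}&\text{if }\al>p.
\end{cases}\]
Both claims now follow from \eqref{exponents} and \eqref{rho}.
\end{proof}

\subsection{Step 4. The Forbidden Region}

Define
\[T(\la)=\int_j^\infty\psi_\la^2,\qquad T^*=\sup_{[j,j+1]}T,\]
and let $d_*$ be the smallest integer $d\geq0$ such that $\mc H^{[j+d]}\geq j+2$. These depend only on the increments on $[j,\infty)$. After translation, their laws do not depend on $j$.

\begin{lemma}\label{Forbidden}
The variables $2^{d_*}$ and $\int_j^{j+1}T(\la)\dd\la$ have all moments, and $\E(T^*)^r<\infty$ for $0<r<\be/2$.
\end{lemma}

\begin{proof}
By \eqref{Tail}, $\Prob[d_*\geq d]\leq\exp(-(\frac23\be+o(1))d^{3/2})$, which proves the first claim. By the Wronskian identity, $T(\la)$ is the derivative in $\la$ of the argument of $\psi_\la(j)+\ii\psi_\la'(j)$. This argument equals $\pi/2$ modulo $\pi$ exactly at the eigenvalues of $\mc H^{[j]}$. So $\int_j^{j+1}T\leq\pi(1+\mc N)$, where $\mc N$ counts these eigenvalues in $[j,j+1]$ and has all moments.

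On $\{d_*=d\}$, Lemma \ref{Weyl}(b) gives $T\leq2\int_j^{j+d+1}\psi^2$. Apply Lemma \ref{Local} on each $[j+i,j+i+1]$ with $\ka=\sqrt{i+1}$. This gives
\[T^*\leq\exp\Big(\tfrac43d^{3/2}+C(d+1)\log(d+2)+C\sum_{i=0}^dB_{j+i}\Big).\]
The $B_{j+i}$ are independent and have all exponential moments. By H\"older's inequality, for each $\eps\in(0,1)$,
\[\E\big[(T^*)^r\one_{\{d_*=d\}}\big]\leq\exp\Big(\big(\tfrac43r-\tfrac23\be(1-\eps)+o(1)\big)d^{3/2}\Big).\]
This is summable in $d$ when $r<\be/2$ and $\eps$ is small.
\end{proof}

\subsection{Step 5. Proof of Proposition \ref{Moments}}

For $\La_n\in[j,j+1)$, put $b_n=|f_n|_{j-1}^2$. By \eqref{Z} and Lemma \ref{Local},
\begin{equation}\label{bn}
b_n\leq C/Z(\La_n),\qquad b_n\leq C(1+B_J)^3m_n.
\end{equation}
We bound $\bar B_l$ by the product of the three factors $1+B_{l'}$ with $|l'-l|\leq1$. Factors to the left of $J$ are exponentials of tame sums. A factor on $J$ is absorbed by Lemma \ref{Average}. Factors to the right of $J$ will be handled by H\"older's inequality.

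\subsubsection{Proof of \eqref{MomUp} for $l\leq j-2$}

Let $u=j-l$. For $\la\in[j,j+1)$, choose $i$ with $l\in[x_i,x_{i-1})$. Then $\e^{ih}\asymp u$, the interval $[l,l+1]$ meets at most two blocks, and $k^2\asymp u$ on it. So there is a tame sum $\zeta=\zeta(\la)$ with $\sup_{[l,l+1]}P\leq\e^{S_{i-1}+\zeta}P(x_0)$. At $\la=\La_n$, this gives $a_n\leq Cu^{-1}\e^{S_{i-1}+\zeta}b_n$. By \eqref{bn},
\[a_n^{1+p}\leq C(1+B_J)^3\,m_n\,u^{-1-p}\,\e^{(1+p)(S_{i-1}+\zeta)}Z^{-p}\Big|_{\la=\La_n}.\]
By Lemmas \ref{Average} and \ref{Comparison}, the left side of \eqref{MomUp} is at most
\[Cu^{-1-p}\int_j^{j+1}\E\big[\e^{(1+p)\msf S_{(i-1)h}}\msf Z_N^{-p}\big]\dd\la.\]
Drop the first $i-1$ terms of $\msf Z_N$ and use independence of increments. The expectation is then at most
\[\E\big[\e^{\msf S_{(i-1)h}}\big]\,\E\big[\msf Z_{N-i+1}^{-p}\big]=\e^{(i-1)h/2}\,\E\big[\msf Z_{N-i+1}^{-p}\big]\leq C\sqrt u\,\rho_p(j/u),\]
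by Lemma \ref{Functional}.

\subsubsection{Proof of \eqref{MomUp} for $l\geq j-1$}

Let $u=l-j+2$ and $\omega_n=\int_{j-1}^\infty f_n^2$. Lemmas \ref{Local} and \ref{Weyl}(b) give
\[a_n\leq C(u\bar B_l)^3\,2^{d_*-u}\omega_n,\qquad\omega_n\leq C\e^{CB_J}\big(1+T(\La_n)\big)b_n.\]
Let $r=\min\{p,\be/4\}$. Since $\omega_n\leq1$, it follows from \eqref{bn} that
\[\omega_n^{1+p}\leq\omega_n^{1+r}\leq C\e^{CB_J}m_n\,(1+T^*)^r\big(1+T(\La_n)\big)Z(\La_n)^{-r}.\]
Apply Lemma \ref{Average} and use the independence of the two sides of $J$. Either $r=p$, or $r=\be/4>\max\{0,\al\}$. In both cases, Lemmas \ref{Comparison} and \ref{Functional} bound the expectation over the left side by $C\rho_p(j)$, uniformly in $\la$. Since $r<\be/2$, Lemma \ref{Forbidden} and H\"older's inequality bound the expectation over the right side, integrated in $\la$, by a constant. The remaining deterministic factor is $(u^32^{-u})^{1+p}$.

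\subsubsection{Proof of \eqref{MomLow}}

Let $d$ be the smallest nonnegative integer with $\mc H^{[d]}\geq6$. For $\La_n<5$, the same two lemmas give $a_n\leq C(u_n\bar B_l)^32^{d-l}$, and $u_n\leq6+l+\La_0^-$. The variables $2^d$, $\La_0^-$ and the number of eigenvalues below $5$ have all moments. So \eqref{MomLow} follows from H\"older's inequality.

\subsubsection{Proof of \eqref{MomDown}}

On $\{B_J\leq C_0\}$, Lemma \ref{Local} gives $m_n\asymp b_n\asymp|f_n|_j^2$. The normalization of $f_n$ then reads $1\asymp m_n(Z+1+T)$, at $\la=\La_n$. Since $f_n(y)^2=|f_n|_j^2\psi(y)^2$, Lemma \ref{Average} yields
\[\E\sum_{\La_n\in[j,j+1)}f_n(y)^4\geq c\int_j^{j+1}\E\Big[\frac1{1+Z(\la)}\Big]\,\E\Big[\frac{\psi_\la(y)^4}{1+T(\la)}\Big]\dd\la.\]
We have $1+Z\leq2\e^{|\xi_1|+|\eta_1|}Z$. So the first expectation is at least $c\rho(j)$, by Lemmas \ref{Comparison} and \ref{Functional}. The integral of the second depends only on $y-j\in[0,1]$. It is positive, because $\psi_\la(y)=0$ only when $\la$ is an eigenvalue of $\mc H^{[y]}$. It is lower semicontinuous by Fatou's lemma, and hence bounded below. This completes the proof of Proposition \ref{Moments}.\qed

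\section{Localized Eigenfunctions}\label{SecLoc}

It remains to prove Proposition \ref{Localized}. Since $\be<\be_*$, we can fix $\mf a$ and $\delta>0$ such that
\begin{equation}\label{Tilt}
\mf a>\max\{0,\al\},\qquad\mf a^2/\be<1-3\delta.
\end{equation}
For large $Y$, let $L=\lceil Y^\delta\rceil$, let $\mc J$ be the set of multiples of $2L$ in $[Y,2Y]$, and let $\mc S=\bigcup_{j\in\mc J}[j,j+1)$. Thus $|\mc S|\asymp Y^{1-\delta}$. Fix $\eps>0$. We first find many energies in $\mc S$ at which $\phi_\la$ concentrates near its turning point. We then show that an eigenvalue lies extremely close to one of them.

\subsection{Step 1. A Change of Measure}

For $j\in\mc J$ and $\la\in[j,j+1)$, let $M^\la$ be the martingale in \eqref{Prufer} for $\phi_\la$, started at $0$ and stopped at $j-1$. Let $\mc E^\la$ be the terminal value of $\exp(\mf aM^\la-\frac12\mf a^2\langle M^\la\rangle)$, and let $\mathrm d\Q^\la=\mc E^\la\dd\Prob$. Let $\vartheta_\la$ be the solution with $\vartheta_\la(0)=1$ and $\vartheta_\la'(0)=0$. We call $\la$ \emph{good} if
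\begin{enumerate}[(i)]
\item $1+\int_0^{j-1}\phi_\la^2\leq K_1|\phi_\la|_{j-1}^2$;
\item $|\phi_\la|_x+|\vartheta_\la|_x\leq Y^{C_1}$ for all $x\leq j-1$; and
\item $\mc E^\la\leq Y^{1-3\delta}$.
\end{enumerate}

\begin{lemma}\label{Good}
There are $K_1$ and $C_1$ such that $\Q^\la[\la\text{ is good}]\geq1-\eps$ for all large $Y$ and all $\la\in\mc S$.
\end{lemma}

\begin{proof}
Under $\Q^\la$, the path $W$ has drift $\mf a\si k^{-1}\sin2\theta$ on $[0,j-1]$, and $M^\circ=M^\la-\mf a\langle M^\la\rangle$ is a martingale. Lemma \ref{Oscillation} on $[x_i,x_0]$ gives
\[S_i=-\tfrac2\be(\mf a-\al)\,ih-\big(M^\circ(x_0)-M^\circ(x_i)\big)+\mc O(1).\]
The martingale increment has bracket at most $\si^2ih$. The upper bound on $\eta_i$ in Lemma \ref{Tame} also holds under $\Q^\la$. Since $\mf a>\al$, there is $c>0$ such that
\[\Q^\la\big[S_i+\eta_i^+>s-ci\big]\leq C\e^{-c(s+i)},\qquad s\geq0.\]
So $Z+\e^{S_N}$ is tight. Because $P(0)=1$, the left side of (i) equals $(Z+\e^{S_N})P(x_0)$. Thus (i) holds with probability at least $1-\eps/2$ when $K_1$ is large.

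Lemma \ref{Oscillation} on $[0,j-1]$ shows that $\sup|\log R^2|\leq C\log Y$ for both solutions, with probability tending to $1$. This gives (ii). It also shows that
\[\log\mc E^\la=\mf aM^\circ+\tfrac12\mf a^2\langle M^\la\rangle=(\mf a^2/\be+o(1))\log Y\]
in probability, uniformly in $\la$. This gives (iii), by \eqref{Tilt}.
\end{proof}

\subsection{Step 2. The Second Moment}

Let $G_j$ be the set of good energies in $[j,j+1)$, which is determined by $\mc F_{j-1}$. Define
\[X=\frac1{|\mc S|}\sum_{j\in\mc J}\int_{G_j}\mc E^\la\dd\la.\]
By Lemma \ref{Good}, $\E X\geq1-\eps$. By (iii), pairs of energies in the same window contribute at most $Y^{1-3\delta}/|\mc S|=o(1)$ to $\E X^2$.

If $\la<\tilde\la$ lie in different windows, then $\tilde\la-\la\geq L$. Let $\Q'$ be the measure whose density is the stochastic exponential of $\mf a(M^\la+M^{\tilde\la})$. Until $M^\la$ stops, the drift of $W$ under $\Q'$ is bounded by $C/k$. Lemma \ref{Oscillation} therefore gives
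\[\E\big[\mc E^\la\mc E^{\tilde\la}\big]=\E_{\Q'}\exp\big(\mf a^2\langle M^\la,M^{\tilde\la}\rangle\big)=1+O(1/L).\]
Hence $\E(X-1)^2\leq2\eps+o(1)$, and $\Prob[X<1/2]\leq9\eps$ for large $Y$. Using (iii) again,
\begin{equation}\label{ManyGood}
\Prob\Big[\sum_{j\in\mc J}|G_j|\geq cY^{2\delta}\Big]\geq1-9\eps.
\end{equation}

\subsection{Step 3. From Good Energies to Eigenvalues}

For $j\in\mc J$, let $\mc H^{(j)}$ be the operator built from the path $W$ stopped at $j+L$. Let $\mc A_j\in\mc F_{j+L}$ be the event that $\mc H^{(j)}$ has an eigenvalue in $G_j$, that $B_{j-1}\leq C_0$, and that
\begin{equation}\label{Quiet}
B_{j+i}\leq(1+i)^{1/4}
\end{equation}
for $0\leq i<L$.

The last condition is independent of $\mc F_j$, and its probability is bounded below. Under the conditions on the $B$'s, the eigenfunctions of $\mc H^{(j)}$ with eigenvalues in $[j,j+1)$ satisfy $m_n\leq C\int_{j+1}^{j+2}f_n^2$, by Lemma \ref{Local}. The sum of these $m_n$ is then at most $C$, by Lemma \ref{Weyl}(a) with $l=j+1$. The lower bound of Lemma \ref{Average} with $\Phi=\one_{G_j}$ thus gives
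\[p_j:=\Prob[\mc A_j\mid\mc F_{j-1}]\geq c|G_j|.\]
If $j<j'$ are in $\mc J$, then $\mc A_j\in\mc F_{j'-1}$. Since $(1-p_j)\e^{p_j}\leq1$, successive conditioning shows that $\E\prod_j(1-\one_{\mc A_j})\e^{p_j}\leq1$. Together with \eqref{ManyGood}, this shows that some $\mc A_j$ occurs with probability at least $1-9\eps-o(1)$. Moreover, with probability $1-o(1)$, the bound \eqref{Quiet} holds for all $j\in\mc J$ and all $i\geq L$.

Suppose then that $\mc A_j$ occurs and that \eqref{Quiet} holds for all $i\geq0$. By \eqref{Form}, there is a constant integer $d_0$ such that the Dirichlet restrictions of both $\mc H$ and $\mc H^{(j)}$ to $[j+d_0,\infty)$ are at least $j+3$. Let $f$ be a normalized eigenfunction of $\mc H^{(j)}$ with eigenvalue $\la\in G_j$. By Lemmas \ref{Weyl}(b) and \ref{Local},
\[\int_{j+L-1}^\infty f^2+\sup_{x\in[j+L-1,j+L]}|f|_x^2\leq\e^{-cL}.\]
Let $\chi$ be a smooth cutoff that drops from $1$ to $0$ on $[j+L-1,j+L]$. Then $\|\chi f\|\geq1/2$ and $\|(\mc H-\la)\chi f\|\leq\e^{-cL}$. So $\mc H$ has an eigenvalue with $|\La_n-\la|\leq2\e^{-cL}$.

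By variation of constants,
\[\phi_{\La_n}(x)=\phi_\la(x)+(\la-\La_n)\int_0^x\big(\phi_\la(x)\vartheta_\la(s)-\vartheta_\la(x)\phi_\la(s)\big)\phi_{\La_n}(s)\dd s.\]
By (ii), the kernel and its $x$-derivative are bounded by a power of $Y$. Hence $|\phi_{\La_n}-\phi_\la|_x\leq\e^{-cL}$ on $[0,j-1]$ for large $Y$, with a smaller $c$. So (i) holds for $\phi_{\La_n}$, with $2K_1$ in place of $K_1$. Multiplying it by $\mu_n$, we get
\[\mu_n+\int_0^{j-1}f_n^2\leq2K_1|f_n|_{j-1}^2.\]
On the other hand, Lemma \ref{Local} on $[j-1,j+d_0+1]$ and Lemma \ref{Weyl}(b) give
\[\int_{j-1}^\infty f_n^2\leq C|f_n|_{j-1}^2\leq C'\int_{j-1}^jf_n^2\leq C'.\]
Since $[j-1,j]\subset[\La_n-3,\La_n+1]$, the last two displays show that $n$ is $K$-localized, for some $K$ that depends only on $\be$ and $K_1$.

We have shown that for every large $Y$, with probability at least $1-10\eps$, there is a $K$-localized $n$ with $\La_n\geq Y-1$. These events decrease to $\mc L_K$ as $Y\to\infty$, so $\Prob[\mc L_K]\geq1-10\eps$. This proves Proposition \ref{Localized}, and completes the proofs of all our results.\qed

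\end{document}
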